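\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,bm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\bk{\bm k}
\def\bK{\bm K}

\begin{document}

\title{DIFFRACTIVE PRODUCTION OF ANY NUMBER OF JETS\\
AND THE OFF-DIAGONAL PARTON DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lowest-order, leading-twist amplitude for exclusive production of any number of jets by a real or virtual photon is expressed through on-shell Born amplitudes and Cauchy transforms of the off-diagonal parton distributions. The formula holds for arbitrary skewness, quark masses and polarizations. For gluon exchange in forward photoproduction of massless jets, closed forms are given for all three-jet helicity configurations and for one configuration at every multiplicity. All poles of the coefficient functions are shown to lie in the ERBL region or on its boundary.
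\end{abstract}

Off-diagonal, or generalized, parton distributions (OFPD's) parametrize twist-two operators taken between nucleon states of unequal momenta~\cite{gpd}. Golec-Biernat, Kwieci\'nski and Martin~\cite{gkm} proposed to measure the off-diagonal gluon in exclusive dijet photoproduction. Extending the diagonal calculation~\cite{nz}, they found the imaginary part of the two-gluon exchange amplitude for a massless $q\bar q$ pair at $t=0$. Braun and Ivanov~\cite{bi} gave the dijet amplitude in collinear factorization, including the real part, quark exchange, masses and photon virtuality (see also~\cite{other}). Pang et al.~\cite{pang} have recently added the helicity distributions and gluon dijets. Three-jet amplitudes are known in the high-energy limit~\cite{three}, which does not resolve the two longitudinal momentum fractions. We know of no published off-diagonal amplitude for a photon producing more than two jets.

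Here we obtain the amplitude for every number of jets and for all twist-two gluon and quark distributions. The result, Eqs.~(\ref{main}) and (\ref{mainq}), needs only the Born amplitudes of ordinary inclusive jet production, in which one parton is taken from the proton.

We reconstruct the coefficient function from its poles in the momentum fraction. This follows the idea of on-shell recursion~\cite{bcfw}, in the form that uses soft theorems as input~\cite{softrec}. The soft theorem we need is a case of that of Low, Burnett and Kroll~\cite{low}, and we derive it below. Amplitudes with two collinear gluons have been studied for their relation to gravity~\cite{st}, and recursive algorithms for them are given in~\cite{ds}. We treat such gluons as an abelian plane wave, as in~\cite{ams}.

All statements refer to tree level and leading twist, with a pointlike photon and no photon exchange. We make no claim about factorization at higher orders, where related processes have Glauber pinches~\cite{glauber}.

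\section{AMPLITUDE OF THE PROCESS}

Consider $\gamma^{(*)}(q)+p(p)\to n\ \text{partons}+p(p')$. The proton mass and $t$ are neglected in the hard part. Put $s=2p\cdot q$, $x_B=Q^2/s$ and $\eta=2(q+x_Bp)/s$, and write any momentum as
\be
k=\tfrac12 zs\,\eta+\omega\,p+k_T,\qquad k^2=zs\,\omega-\bk^2 .
\ee
The jets satisfy $\sum z_r=1$ and $\sum\bk_r=0$. The fraction of $p$ needed to produce them is
\be
X=x_B+\sum_r\frac{\bk_r^2+m_r^2}{z_rs}=\frac{Q^2+M^2}{s},
\ee
where $M$ is their invariant mass. At the physical point $X$ equals the skewness $\zeta=x_{I\!\!P}$. The two partons taken from the proton have incoming momenta $xp$ and $yp$, with $y=\zeta-x$. In the notation of~\cite{gkm}, $y=-x'$.

With gauge links understood and $i,j$ transverse, the distributions are defined by
\begin{align}
\int\frac{du}{2\pi}\,e^{ixu}\langle p'|F_c^{\eta j}(0)F_c^{\eta i}(u\eta)|p\rangle&=G^{ij}(x)=G^{ji}(y),\\
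\int\frac{du}{2\pi}\,e^{ixu}\langle p'|\bar\psi_\beta(0)\psi_\alpha(u\eta)|p\rangle&=\Phi^{hh'}(x)\,(\chi_h\bar\chi_{h'})_{\alpha\beta}+\text{higher twist}.
\end{align}
Here $\psi$ is a massless flavour and $\chi_h$ are the helicity spinors of momentum $p$. The trace $G=G^{ii}$ becomes $xg(x)$ in the diagonal limit. The antisymmetric and symmetric traceless parts of $G^{ij}$ are the helicity and transversity distributions.

Our starting point is the standard lowest-order expression $\cA=\cA_g+\cA_q$, with
\be
\label{start}
\cA_g=\frac{-1}{2(N_c^2-1)}\int dx\,\frac{G^{ij}(x)\,\cM_{ij}(x)}{(x-i0)(y-i0)},\qquad
\cA_q=\frac1{N_c}\int dx\,\Phi^{hh'}(x)\,\cM_{hh'}(x).
\ee
The $\cM$ are the tree amplitudes for the photon and the two collinear partons to produce the jets. They are traced over the colour of the pair, and light flavours are summed. The $i0$ prescription is that of~\cite{bi}. It makes the potential vanish at $u\to+\infty$, where the coloured particles emerge. We assume that the distributions are H\"older continuous, and that $dG^{ij}/dx$ is so near $x=\zeta$. Such regularity is already needed for dijets~\cite{pang}.

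For a group $S$ of jets let $K_S$ and $z_S$ be the total momentum and fraction, and let $\bar S$ be the remaining jets. We require
\be
\label{generic}
\bK_S/z_S\neq\bK_{S'}/z_{S'}\qquad\text{for all disjoint non-empty }S,S' .
\ee
This excludes a set of measure zero, which contains the collinear configurations. Taking $S'=\bar S$ shows that $\bK_S\ne0$ for every proper group.

If $S$ is replaced by one on-shell parton $f$ with the same $z_S$ and $\bK_S$, the value of $X$ becomes
\be
\label{xs}
x_S=\zeta-\frac{K_S^2-m_f^2}{z_Ss}.
\ee
Let $A_i^c$ be the on-shell Born amplitude for $\gamma^{(*)}+g(Xp)\to\text{jets}$, with gluon colour $c$ and polarization $i$. Define
\be
B_i^c=\frac{A_i^c}{X},\qquad
\cG^{ij}(w)=\int_{\zeta-1}^1dx\,\frac{G^{ij}(x)}{w-x-i0}.
\ee
We write $B^c_i(f,\bar S)$ for the same quantity with $S$ replaced by $f$. We write $A_j^c(f\to S)$ for the on-shell amplitude of $f+g\big((\zeta-x_S)p\big)\to S$.

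Our main result is
\be
\label{main}
\cA_g=\frac{1}{N_c^2-1}\Bigg\{g\sum_{r=1}^nT_r^c\,\frac{\partial}{\partial k_r^j}\Big[B_i^c\,\cG^{ij}(X)\Big]
-\sum_{\substack{S,\,f\\ 2\le|S|<n}}\frac{A_j^c(f\to S)}{K_S^2-m_f^2}\,B_i^c(f,\bar S)\,\cG^{ij}(x_S)\Bigg\}.
\ee
Here $T_r^c$ is the colour generator of jet $r$, in the convention $D_\mu=\partial_\mu+igA^c_\mu T^c$. The sum over $f$ covers its species, colour and helicity. The derivative is taken at fixed $z_r$ and fixed light-front helicities. It acts on $B$ and on the argument $X$, but not on the skewness inside $G$. Since $\sum_rT_r^cB_i^c=0$, it is tangent to the surface $\sum\bk_r=0$.

For quark exchange the result is
\be
\label{mainq}
\cA_q=\sum_{S,f}\int\frac{dx\,\Phi^{hh'}(x)}{N_c\,z_Ss}
\left[\frac{\bar A_{h'}(f\to S)\,A_h(f,\bar S)}{x_S-x-i0}
+\frac{A_h(f\to S)\,\bar A_{h'}(f,\bar S)}{x_S-y-i0}\right],
\ee
where now $1\le|S|\le n$. In $A_h$ and $\bar A_{h'}$ the gluon from the proton is replaced by a quark or an antiquark, with spinor $\chi_h$ or $\bar\chi_{h'}$. Their colours are contracted, and the usual signs for permuting fermions are understood.

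The photoproduction cross section, with the usual spin averages and symmetry factors, is
\be
\label{xsec}
\frac{d\sigma}{dt}=\frac{1}{16\pi s^2}\int\prod_r\frac{dz_r\,d^2\bk_r}{16\pi^3z_r}\;16\pi^3\,
\delta\Big(1-\sum z_r\Big)\,\delta^2\Big(\sum\bk_r\Big)\,|\cA|^2 .
\ee

\section{DERIVATION OF THE AMPLITUDE}

\paragraph{Feynman rules.}
The two proton legs form a colour singlet, so they cannot merge into one gluon. Every internal line therefore separates a non-empty group $S$ of jets from the photon, and carries $z_S\ne0$. Hence the gauge $p\cdot A=0$ can be used without any prescription.

Put $\partial_u=\eta\cdot\partial$ and $\partial_-=p\cdot\partial$. Eliminating $\eta\cdot A$ and the part of $\psi$ annihilated by $\slashed p$ gives the light-front Lagrangian~\cite{lf}
\begin{align}
\label{lag}
\mathcal L={}&\partial_uA^c_i\,\partial_-A^c_i-\tfrac14(F^c_{ij})^2
-\tfrac12\Big[\partial_-^{-1}\big((D_i\partial_-A_i)^c-g\bar\psi\slashed p\,t^c\psi\big)\Big]^2\nonumber\\
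&+\bar\psi\,\slashed p\,i\partial_u\psi
-\tfrac12\,\bar\psi\,(i\slashed D_T-m)\,\frac{\slashed p}{i\partial_-}\,(i\slashed D_T-m)\,\psi .
\end{align}
A transverse photon enters through $D_i$. For a longitudinal one we use the polarization vector $2Qp/s$. The wave functions of the jets depend only on $z_r$ and helicity. We need three properties of these rules.

(i) The variables $\omega$, and hence $x$, appear only in the denominators $zs\omega-\bk^2-m^2+i0$.

(ii) For each fixed $c$, both proton gluons belong to a field $a^i(u)\,t^c$. Choose a colour basis in which $T^c$ is diagonal, so that it is a conserved charge. The field depends only on $u$, and its components commute. Adding it to $A$ in (\ref{lag}) therefore amounts, up to a total derivative, to the shift $\bk\to\bk-gT^c\bm a$ on every line, in kinetic terms and vertices alike.

(iii) A proton quark field $\chi(u)$ obeys $\slashed p\chi=0$ and $\slashed\partial\chi=0$. Also $\bar\chi\slashed A\chi\propto p\cdot A=0$. So $\chi$ enters only through the vertices $\bar\chi\slashed A_T\psi$ and $\bar\psi\slashed A_T\chi$, with $A$ a gluon or the photon. These contain none of the eliminated fields. No vertex contains both proton legs.

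\paragraph{Position of the poles.}
In a given tree, only the propagators on the path between the two proton legs depend on $x$. Each of them separates one proton leg and a group $S$ from the photon. If that leg is $y$, the denominator is
\be
\label{den}
(K_S-yp)^2-m_f^2+i0=-z_Ss\,(x_S-x-i0),
\ee
and the pole lies below the $x$ contour. If the leg is $x$, the pole is at $x=\zeta-x_S$ and lies above it.

The squared invariant mass of on-shell partons $a$, with totals $z$ and $\bK$, is
\be
z\sum_a\Big[\frac{m_a^2}{z_a}+z_a\Big(\frac{\bk_a}{z_a}-\frac{\bK}{z}\Big)^2\Big].
\ee
By the Cauchy--Schwarz inequality this exceeds $(\sum m_a)^2$ whenever the $\bk_a/z_a$ are not all equal. Flavour conservation ensures that $\sum m_a$ is at least the mass of the parent parton. With (\ref{generic}) this gives
\be
\label{range}
x_B\le x_S\le\zeta .
\ee
The upper limit is reached only for $|S|=1$. The lower limit follows from the definition of $X$, and is reached only for $|S|=n$.

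Two poles of one diagram on the same side of the contour belong to nested groups $S\subsetneq S'$. Their distance is
\be
x_S-x_{S'}=\frac{M^2(f,\,S'\setminus S)-m_{f'}^2}{z_{S'}s}>0,
\ee
by the same inequality. Two poles on opposite sides belong to disjoint groups, and their distance is
\be
x_S-(\zeta-x_{S'})=x_B+\frac{\bK_S^2+m_f^2}{z_Ss}+\frac{\bK_{S'}^2+m_{f'}^2}{z_{S'}s}
+\sum_{r\notin S\cup S'}\frac{\bk_r^2+m_r^2}{z_rs}>0 .
\ee
Propagators off the path have denominators $K_S^2-m_f^2$ with $|S|\ge2$, or $-z_Ss\,x_S$ with $|S|<n$. Neither vanishes.

Thus $\cM$ has only simple poles, and no diagram pinches the contour. For gluon exchange $|S|=n$ does not occur, because a photon and a gluon cannot fuse into one parton. The factor $1/(xy)$ in (\ref{start}) therefore meets only the poles with $|S|=1$. These have the same $i0$ and become double poles.

By (i), $\cM_{ij}$ is bounded at large $x$, so $C_{ij}=\cM_{ij}/(xy)$ falls at least as $1/x^2$. By (i) and (iii), $\cM_{hh'}$ falls at least as $1/x$. Both are rational functions, so each equals the sum of its pole terms.

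\paragraph{Simple poles.}
At the zero of (\ref{den}), the diagrams containing that propagator sum to the product of two complete on-shell amplitudes, divided by $z_Ss\,(x_S-x-i0)$. Adding the poles with $x\leftrightarrow y$ proves (\ref{mainq}).

For gluons and $|S|\ge2$ we divide the residue by $x_S(\zeta-x_S)$ and use (\ref{xs}). The pole term of $C_{ij}$ is
\be
\label{moving}
\frac{A_j^c(f\to S)}{K_S^2-m_f^2}\;\frac{B_i^c(f,\bar S)}{x_S-x-i0}.
\ee

\paragraph{Double poles.}
It remains to find $\cM_{ij}$ through order $y^0$. Let $\Gamma_i^c(\bk_r,\omega_r)$ be the sum of the diagrams of $A_i^c$ with the jets taken off shell. By the estimates above it is smooth near the physical point.

Suppose gluon $y$ attaches directly to external leg $r$. By (ii), the vertex is $2gT_r^ck_r^j$, for quarks and gluons alike. The adjacent denominator is $-z_rs\,(y-i0)$. The rest of the diagram is $\Gamma$ with $\omega_r\to\omega_r-y$. These diagrams give
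\be
\label{legs}
g\sum_rT_r^c\,\frac{2k_r^j}{z_rs}\left[\frac{\Gamma_i^c}{y-i0}-\frac{\partial\Gamma_i^c}{\partial\omega_r}\right]+O(y).
\ee

All other diagrams are regular at $y=0$, where gluon $y$ is a constant potential. The charge $T^c$ flows through a tree exactly as transverse momentum does. The shift (ii) on all lines is therefore the one induced by shifting the external $\bk_r$. These diagrams give
\be
\label{inner}
-g\sum_rT_r^c\,\frac{\partial\Gamma_i^c}{\partial k_r^j}\bigg|_{\omega}+O(y).
\ee

On shell, $2k_r^j/(z_rs)=\partial\omega_r/\partial k_r^j=\partial X/\partial k_r^j$. So the derivatives in (\ref{legs}) and (\ref{inner}) combine into the derivative of the on-shell amplitude:
\be
\cM_{ij}=g\sum_rT_r^c\left[\frac{\partial X}{\partial k_r^j}\,\frac{A_i^c}{y-i0}-\frac{\partial A_i^c}{\partial k_r^j}\right]+O(y).
\ee
Now multiply by $1/(xy)$ and use $1/x=1/\zeta+y/\zeta^2+\dots$. The pole term of $C_{ij}$ at $y=0$ is
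\be
\label{soft}
g\sum_rT_r^c\left[\frac{\partial X}{\partial k_r^j}\frac{B_i^c}{(y-i0)^2}-\frac{\partial B_i^c}{\partial k_r^j}\frac1{y-i0}\right]
=-g\sum_rT_r^c\,\frac{\partial}{\partial k_r^j}\,\frac{B_i^c}{X-x-i0}.
\ee

The remaining poles follow by $x\leftrightarrow y$, $i\leftrightarrow j$. They contribute equally to (\ref{start}), because $G^{ij}$ has the same symmetry. Inserting (\ref{moving}) and (\ref{soft}) proves (\ref{main}).

The $1/x^2$ fall-off also implies that the residues of $C_{ij}$ sum to zero. This gives a sum rule: the right side of (\ref{main}) vanishes if $\cG^{ij}$ is replaced by a constant antisymmetric tensor.

\section{DIJET CROSS SECTION}

Let $U$ be the three-line vertex for $f\to S$ with $|S|=2$. A proton gluon can attach to any of the three lines or to the vertex itself. Since $U$ does not depend on $\omega$, rule (ii) gives exactly
\be
\label{two}
A_j^c(f\to S)=-g\,(K_S^2-m_f^2)\sum_{r\in S}T_r^c\,\frac{\partial}{\partial k_r^j}\,\frac{U}{K_S^2-m_f^2}.
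\ee
This also holds when $f$ is the photon, with $m_f^2=-Q^2$. In that case the derivative form is familiar from inclusive dijets~\cite{dmxy}.

For a $q\bar q$ pair with fractions $z$ and $\bar z=1-z$, put $D=\bk^2+m^2+z\bar zQ^2$, so that $X=D/(z\bar zs)$. The sum over $S$ in (\ref{main}) is empty, and
\be
\label{dijet}
\cA_g=-\frac{g^2z\bar zs}{2N_c}\,\frac{\partial}{\partial k^j}\left[\cG^{ij}(X)\,\frac{\partial}{\partial k^i}\frac UD\right].
\ee

The vertex $U$ is at most linear in $\bk$. For $\cG^{ij}=\frac12\delta^{ij}\cG$ and $\beta=1-\bk^2/D$, the two structures are
\begin{align}
\nabla\!\cdot\!\Big(\cG\,\nabla\frac1D\Big)&=\frac4{D^2}\big[(1-2\beta)\,\cG-(1-\beta)\,\zeta\cG'\big],\\
\nabla\!\cdot\!\Big(\cG\,\nabla\frac{k^l}D\Big)&=-\frac{2k^l}{D^2}\big[4\beta\,\cG+(1-2\beta)\,\zeta\cG'\big].
\end{align}
These equal $2I_L^g/[(1+\xi)D^2]$ and $2k^lI_T^g/[(1+\xi)D^2]$, where $\xi=\zeta/(2-\zeta)$ and $I^g_{L,T}$ are the integrals in Eqs.~(30) and (32) of~\cite{bi}.

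For antisymmetric $\cG^{ij}$ only the term with $\cG'$ survives, and it vanishes for a longitudinal photon, as found in~\cite{pang}. Formula (\ref{mainq}) gives the known quark poles at $x=0,\ \zeta,\ x_B$ and $\zeta-x_B$.

At $Q=m=0$ the unpolarized gluon contribution to (\ref{xsec}) is
\be
\label{photo}
\frac{d\sigma}{dt\,dz\,d^2\bk}=\frac{\alpha\alpha_S^2e_q^2}{24\pi p_T^6}\,(z^2+\bar z^2)\,|\zeta\cG'(\zeta)|^2,\qquad p_T=|\bk| .
\ee
The result of~\cite{gkm} is $\alpha\alpha_S^2e_q^2(z^2+\bar z^2)[\phi_1(z)+\phi_1(\bar z)]^2/(6\pi p_T^2)$, with
\be
\phi_1=\frac\pi{p_T^2}\int\frac{d\tau}{\tau^3}\left\langle\frac{\partial G}{\partial\ln k_T^2}\,
\frac{\tau^2+\tau\cos\phi}{1+\tau^2+2\tau\cos\phi}\right\rangle_{\!\phi},\qquad
x'=\frac{p_T^2}{zs}(\tau^2+2\tau\cos\phi),
\ee
where $k_T=\tau p_T$ is the transverse momentum of the exchanged gluons.

For $\tau\ll1$, expand $G$ in $x'$. The zeroth order averages to zero, and the first gives $\phi_1=\pi G'(\zeta)/(2zs)$. This is (\ref{photo}) with $\cG'$ replaced by its imaginary part $\pi G'$, including the normalization. The region $\tau\gtrsim1$ has no collinear logarithm and is of higher order in our counting.

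\section{PHOTOPRODUCTION OF THREE AND MORE JETS}

We now evaluate (\ref{main}) for a real photon producing a massless quark 1, an antiquark 2 and gluons $3,\dots,n$. All helicities are labelled as outgoing. By parity and charge conjugation it suffices to take $\gamma^+,1^-,2^+$.

We use the complex variables $k_r=k_r^1+ik_r^2$, $v_r=k_r/z_r$ and $v_{rr'}=v_r-v_{r'}$. With $e_\pm=(1,\pm i)/\sqrt2$, write $B_\lambda=e_\lambda^iB_i$ and $\cG^{ij}=\sum e_\lambda^ie_\mu^j\,\cG^{\lambda\mu}$. Then $e_+\!\cdot\!\nabla=\sqrt2\,\partial/\partial\bar k$. We take the proton to scatter forward, so that $\cG^{++}=\cG^{--}=0$ by angular momentum conservation.

Two standard facts are needed~\cite{mp}. A tree amplitude with four or more legs vanishes unless at least two have negative helicity. With $L$ gluons in all and a single negative-helicity boson $b$, the amplitude is, up to a constant phase,
\be
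\label{mhv}
\sqrt2\,ee_q(\sqrt2g)^L\sum_\sigma t^{\sigma_1}\!\cdots t^{\sigma_L}\,
\frac{\langle1b\rangle^3\langle2b\rangle}{\langle1\sigma_1\rangle\cdots\langle\sigma_L2\rangle\langle2\gamma\rangle\langle\gamma1\rangle}.
\ee
For light-front helicity states, again up to constant phases,
\be
\langle rr'\rangle=\sqrt{z_rz_{r'}}\,v_{rr'},\qquad\langle r\gamma\rangle=\sqrt{z_r}\,v_r,\qquad\langle rp\rangle=\sqrt{z_r}\,M ,
\ee
where $p$ stands for the proton gluon and $M^2=Xs$.

Inserting that gluon between neighbours $r$ and $r'$ gives a factor $-v_{rr'}/M^2$. The sum over its positions is the action of $-V^c/M^2$, where
\be
V^c=\sum_rv_rT_r^c .
\ee
Comparison with the eikonal factor in (\ref{legs}) shows that $e_+$ describes a proton gluon of positive helicity.

\paragraph{Any number of positive-helicity gluons.}
Here $B_+=0$, and (\ref{mhv}) with $b=p$ gives $B_-^c=\sqrt2\,gs\,V^cP$, where
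\be
P=\sqrt2\,ee_q(\sqrt2g)^{n-2}\,\frac{\sqrt{z_1^3z_2}}{z_1\cdots z_n}
\sum_\sigma\frac{t^{\sigma_3}\cdots t^{\sigma_n}}{v_1\,v_{1\sigma_3}\cdots v_{\sigma_n2}\,v_2}.
\ee
Every product in the second sum of (\ref{main}) vanishes. It needs four negative helicities and has only three: the quark, one proton gluon and one end of the line $f$.

Since $B_-$ is holomorphic, $\partial/\partial\bar k_r$ acts only on $X$, and $\partial X/\partial\bar k_r=v_r/s$. Hence, for every $n$,
\be
\label{allplus}
\cA_g=\frac{2g^2}{N_c^2-1}\;V^cV^cP\;\frac{d\cG^{-+}}{dw}\bigg|_{w=\zeta}.
\ee
These amplitudes depend only on the slope of $\cG$, and vanish in any approximation that treats it as constant. The absence of the region $k_T<p_T$ from the diagonal dijet amplitude~\cite{nz,gkm} thus extends, at leading twist, to all multiplicities.

On a colour singlet, $V^cV^c=\sum_{r<r'}c_{rr'}v_{rr'}^2$ with $c_{rr'}=-T_r^cT_{r'}^c$. For three jets these are numbers:
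\be
c_{13}=c_{23}=\frac{N_c}2,\qquad c_{12}=-\frac1{2N_c}.
\ee

\paragraph{The remaining three-jet amplitude.}
Let gluon 3 have negative helicity and colour $a$. The conjugate of (\ref{mhv}) gives $B_-$, and (\ref{mhv}) with $b=3$ gives $B_+$:
\be
\label{bpm}
B_-^c=\kappa\,\frac{\bar v_2^2\;\bar V^ct^a}{M^4\,\bar v_{13}\bar v_{32}},\qquad
B_+^c=\kappa\,\frac{z_1z_3^2}{z_2}\,\frac{v_{13}^2\;V^ct^a}{M^4\,v_1v_2},\qquad
\kappa=\frac{2\sqrt2\,ee_qg^2s}{z_3}\sqrt{\frac{z_2}{z_1}} .
\ee
Here $\bar V^ct^a=\bar v_{13}\,t^ct^a+\bar v_{32}\,t^at^c$. The constant relative phase of $B_+$ and $B_-$ is confirmed below.

The group $S=\{1,2\}$ does not contribute, since $\gamma g\to gg$ vanishes at tree level. For the other two groups we need $-U\,B_-^c(f,\bar S)/K_S^2$. As $U$ is linear in the relative momentum, this is exactly the collinear pole of $B_-^c$. For $S=\{1,3\}$ and $\{2,3\}$ it equals, respectively,
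\be
\kappa\,\frac{(1-z_2)^2}{z_2^2v_2^2}\,\frac{t^at^c}{\bar v_{13}}\qquad\text{and}\qquad
\kappa\,\frac1{v_1^2}\,\frac{t^ct^a}{\bar v_{32}} .
\ee
The operator in (\ref{two}) acts only on $t^a/\bar v_{13}$ or $t^a/\bar v_{32}$. Using $t^ct^at^c=-t^a/(2N_c)$, it produces $b_1t^a/\bar v_{13}^2$ and $b_2t^a/\bar v_{23}^2$, where
\be
b_r=\frac{N_c}{2z_3}+\frac1{2N_cz_r}.
\ee

Define
\be
\cD F=\sum_{r<r'}c_{rr'}\Big(\frac{\partial}{\partial k_r}-\frac{\partial}{\partial k_{r'}}\Big)\big(v_{rr'}F\big),
\ee
and let $\bar\cD$ be the complex conjugate operator. Then (\ref{main}) becomes
\begin{align}
\label{trijet}
\cA_g=\frac{\sqrt2\,g\kappa\,t^a}{N_c^2-1}\Bigg\{&\bar\cD\left[\frac{\bar v_2^2\,\cG^{-+}(X)}{M^4\,\bar v_{13}\bar v_{32}}\right]
+\frac{z_1z_3^2}{z_2}\,\cD\left[\frac{v_{13}^2\,\cG^{+-}(X)}{M^4\,v_1v_2}\right]\nonumber\\
&-\frac{(1-z_2)^2\,b_1}{z_2^2v_2^2\,\bar v_{13}^2}\,\cG^{-+}(x_{13})
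-\frac{b_2}{v_1^2\,\bar v_{23}^2}\,\cG^{-+}(x_{23})\Bigg\},
\end{align}
with
\be
x_{13}=\frac{|k_2|^2}{z_2(1-z_2)s},\qquad x_{23}=\frac{|k_1|^2}{z_1(1-z_1)s}.
\ee

The sum rule of Section 2 says that, with every $\cG$ set to one, the second term in braces equals the sum of the other three. At $v_1=0$ we have $z_3v_3=-z_2v_2$ and $M^2=z_2v_2\bar v_{23}$. Both sides then have the leading singularity $-b_2/(v_1^2\bar v_{23}^2)$, which fixes the relative phase in (\ref{bpm}). Elsewhere the sum rule is a check on the calculation. For example, at $z_r=1/3$ and $v_r=(1,2,-3)$ both sides equal $-39(N_c+1/N_c)/343$.

Equations (\ref{allplus}) and (\ref{trijet}) give the complete gluon-exchange amplitude for forward photoproduction of three massless jets. Parity conjugates the $v_r$ and interchanges $\cG^{-+}$ with $\cG^{+-}$. Charge conjugation interchanges jets 1 and 2.

\section{KINEMATICAL RANGE PROBED BY THE JETS}

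By (\ref{range}), every pole in (\ref{main}) and (\ref{mainq}) lies in $0\le x\le\zeta$. This holds for all $n$, all masses and all $Q^2$. The interval cannot be reduced, since $x_{13}$ in (\ref{trijet}) tends to $0$ as $k_2\to0$ and to $\zeta$ as $v_{13}\to0$. The pole contributions therefore involve only the ERBL region, together with the value and slope at its boundary.

The DGLAP region enters only through kernels that are analytic there. To quantify this, fix $\zeta$ and the scale. Change $G$ by a function $\delta G$ supported in $|x-x_0|\le d$, with $x_0-d>\zeta$, and by its mirror image under $x\to\zeta-x$. Suppose that the first $L$ moments of $\delta G$ vanish. Then only the remainder in
\be
\frac1{x-w}=\sum_{l<L}\frac{(x_0-x)^l}{(x_0-w)^{l+1}}+\frac{(x_0-x)^L}{(x_0-w)^L\,(x-w)}
\ee
contributes. For $0\le w\le\zeta$ we obtain
\be
|\delta\cG(w)|\le\frac{2\rho^L}{x_0-d-\zeta}\int dx\,|\delta G(x)|,\qquad\rho=\frac d{x_0-\zeta}<1 .
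\ee
Differentiating the remainder gives $\delta\cG'(\zeta)=O(L\rho^L)$, and the same estimates hold for quarks.

At lowest order, then, every exclusive jet amplitude is exponentially insensitive to fine structure inside the DGLAP region. This is a multijet counterpart of the deconvolution problem discussed in~\cite{shadow}. The dependence on the full range of $x$ noted in~\cite{gkm} is present at this order through the dispersive parts and through evolution. Local sensitivity, for any number of jets, is confined to $0\le x\le\zeta$.

\end{document}
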